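# Bribery with Uncertain Votes: A Relative-Error Approximation Scheme and a Nearly Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

In Election with Bribed Voter Uncertainty (BVU), a briber buys votes under a budget, and each bought vote is counted only with some probability. The goal is to maximize a designated candidate's probability of winning. Chen, Xu, Xu, Gao and Shi gave an additive-$\varepsilon$ algorithm whose time is exponential in both the number of candidates and the vote margin.

We give a multiplicative $(1-\varepsilon)$-approximation for any number of candidates and any margin. It runs in time $B^{O(1)}(1/\varepsilon)^{O(\log(1/\varepsilon))}$, where $B$ is the input length. Under the Exponential Time Hypothesis, the exponent $\log(1/\varepsilon)$ is optimal up to a factor $O(\log\log(1/\varepsilon))$, even for additive error. In particular, under this hypothesis there is no FPTAS.

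## 1. Introduction

### 1.1 The problem

There are $m$ candidates and $n$ voters, and $V_j$ is the set of supporters of candidate $j$. Without bribery, candidate $1$ is the unique plurality winner. Candidate $m$ is the designated candidate, and $r=|V_1|-|V_m|$ is the margin.

Voter $i$ has a price $q_i\ge0$ and a probability $p_i\in[0,1]$. If $i$ is bribed, its vote goes to candidate $m$ with probability $p_i$ and is otherwise discarded.

Let $X_i\sim\mathrm{Bernoulli}(p_i)$ be independent, and write $S_I=\sum_{i\in I}X_i$ and $q(I)=\sum_{i\in I}q_i$. Bribing a set $I$ of voters outside $V_m$ makes candidate $m$ the unique winner with probability

$$
\mathrm{win}(I)=\Pr[S_I\ge k(I)],\qquad k(I)=1+\max_{j<m}|V_j\setminus I|-|V_m|.
$$

Given a budget $Q\geq 0$, put $\mathrm{OPT}=\max\{\mathrm{win}(I):q(I)\le Q\}$. Numbers are fractions with binary numerators and denominators, and $B$ is the input length.

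### 1.2 Previous results

Chen et al. [1, Theorem 4] find a feasible set of value at least $\mathrm{OPT}-\varepsilon$ in time

$$r^{O(mr/\varepsilon)}+n^{O(m^5/\varepsilon^5)}.$$

They leave open both algorithms and hardness when $m$ is part of the input. I know of no later improvement for BVU itself.

The strongest related algorithm that I know is due to De [2]. For chance-constrained knapsack with Bernoulli sizes, it obtains the optimal profit and relaxes the overflow probability by an additive $\varepsilon$. Its running time is $\mathrm{poly}(n)(1/\varepsilon)^{O(\log^2(1/\varepsilon))}$. Although it is not stated for BVU, this is the natural benchmark. Earlier, Li and Yuan [3] gave additive schemes for general distributions that also relax the threshold.

Diakonikolas, Kane and Stewart [4] showed that optimal total-variation covers of sums of $n$ Bernoulli variables have size $n(1/\varepsilon)^{\Theta(\log(1/\varepsilon))}$, for $n=\Omega(\log(1/\varepsilon))$. Such covers control only additive error. Their lower bound limits algorithms that enumerate a cover, but not algorithms in general.

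### 1.3 New results

Throughout, $0<\varepsilon\le1/2$, and all implied constants are absolute.

**Theorem 1.** There is a deterministic algorithm that, for every BVU instance, finds $J$ with
$$q(J)\le Q\qquad\text{and}\qquad \mathrm{win}(J)\ge(1-\varepsilon)\,\mathrm{OPT}$$
in time $B^{O(1)}(1/\varepsilon)^{O(\log(1/\varepsilon))}$.

This removes the exponential dependence on $m$ and $r$, and it removes $\varepsilon$ from the exponent of $n$. Unlike the additive guarantees above, it remains meaningful when $\mathrm{OPT}$ is exponentially small.

**Theorem 2.** Assume the Exponential Time Hypothesis (ETH). No deterministic algorithm finds, for every BVU instance and every $\varepsilon$, a set $J$ with
$$q(J)\le(1+\varepsilon)Q\qquad\text{and}\qquad\mathrm{win}(J)\ge\mathrm{OPT}-\varepsilon$$
in time
$$B^{O(1)}(1/\varepsilon)^{o(\log(1/\varepsilon)/\log\log(1/\varepsilon))}.$$
This holds even if all numerators and denominators are written in unary.

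Our algorithm also improves De's theorem, both in the type of error and in the dependence on $\varepsilon$.

**Corollary 3.** Consider items with independent Bernoulli sizes and rational profits, a capacity $C$, and a risk level $\alpha$. Within the time bound of Theorem 1, one can find $J$ with $\Pr[S_J>C]\le(1+\varepsilon)\alpha$ whose profit is at least that of every $I$ with $\Pr[S_I>C]\le\alpha$.

### 1.4 Relation to the hardness claim in [1]

Theorem 2 of [1] states that BVU has no polynomial-time constant-factor approximation unless $\mathrm P=\mathrm{NP}$, and makes a similar claim for FPT time. Its reduction maps each integer $x_i$ of a subset-sum instance to a probability $p_i=2^{-\omega x_i}$, for a constant $\omega$.

As a fraction, this probability has $\Theta(x_i)$ bits, which is exponential in the length of $x_i$. The reduction is therefore efficient only for a succinct encoding, such as exponent notation. For ordinary binary fractions, Theorem 1 shows that the claimed inapproximability does not hold.

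Theorem 1 also improves the algorithm of [1] under exponent notation. Rounding each $p_i$ to within $2^{-b}/(2n)$ changes every winning probability by at most $2^{-b}/2$. We thus obtain value at least $(1-\varepsilon)\mathrm{OPT}-2^{-b}$, at an extra time factor of $b^{O(1)}$.

### 1.5 Methods and credit

The algorithm combines Cramér's exponential tilting with dynamic programming over rounded moments. Moment matching for Bernoulli sums is due to Daskalakis and Papadimitriou [5], building on work of Roos, and was used for knapsack in [2]. Expanding the logarithm of the Fourier transform follows [4]. The passage from elections to quotas follows [1].

Relative error requires additive accuracy of order $\varepsilon/\sigma$ after tilting, where the standard deviation $\sigma$ may be of order $\sqrt n$. We keep the time polynomial in $n$ by matching fewer moments when $\sigma$ is large.

The lower bound uses the fact that coins with probabilities $p$ and $1-p$ have characteristic functions of equal modulus. Choosing between such coins makes the winning probability a linear function minus an essentially quadratic loss. The budget controls the linear function, and the loss tests a system of moment equations. Exact moment subset-sum problems are known to be NP-hard [6, 7]. We need a version with short integers and a gap in the number of matched moments, which we prove directly.

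Auxiliary notation in Sections 2 and 3 is local to each section. Constants are not optimized.

## 2. The approximation scheme

Consider $n\ge1$ items with rational probabilities $p_i$ and rational costs $q_i$ of either sign. The items are partitioned into groups $V_j$ with integer quotas $\Delta_j$. Call $I$ *admissible* if $|I\cap V_j|\ge\Delta_j$ for all $j$. Fix an integer $k$ and put $F(I)=\Pr[S_I\ge k]$.

**Proposition 4.** In time $B^{O(1)}(1/\varepsilon)^{O(\log(1/\varepsilon))}$ one can compute a list of admissible sets with the following property. For every admissible $I$, the list contains a set $J$ with
$$q(J)\le q(I)\qquad\text{and}\qquad |F(J)-F(I)|\le\varepsilon F(I).$$

*Proof of Theorem 1 from Proposition 4.* For each $k\in\{-n,\dots,n+1\}$, apply the proposition to the groups $V_1,\dots,V_{m-1}$ with
$$\Delta_j=|V_j|-|V_m|+1-k.$$
A set $J$ is admissible exactly when $k(J)\le k$. If $I$ is optimal, the list for $k=k(I)$ therefore contains a set $J$ with $q(J)\le Q$ and
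$$\mathrm{win}(J)\ge F(J)\ge(1-\varepsilon)\mathrm{OPT}.$$
Evaluate all listed sets exactly by convolution, and return the best affordable one. ∎

*Proof of Corollary 3 from Proposition 4.* Use zero quotas, negated profits as costs, and $k=\lfloor C\rfloor+1$. Return the most profitable listed set with $F(J)\le(1+\varepsilon)\alpha$. ∎

We now prove the proposition. We may assume $\varepsilon=2^{-L}$ for an integer $L\ge1$.

### 2.1 Tilting

For $\lambda\ge1$ define
$$z_i=1-p_i+\lambda p_i,\qquad \tilde p_i=\lambda p_i/z_i,\qquad a_i=\min(\tilde p_i,1-\tilde p_i).$$
Put $Z(I)=\prod_{i\in I}z_i$ and $A(I)=\sum_{i\in I}a_i$. Let $\tilde S_I$ be a sum of independent $\mathrm{Bernoulli}(\tilde p_i)$ variables over $i\in I$. Its variance is at most $A(I)$.

Since $\Pr[S_I=s]=Z(I)\lambda^{-s}\Pr[\tilde S_I=s]$, we have
$$
F(I)=\lambda^{-k}Z(I)H(I),\qquad H(I):=\mathbb E\big[\lambda^{k-\tilde S_I}\,\mathbf 1\{\tilde S_I\ge k\}\big].\tag{1}
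$$
Note that $H(I)$ is the expectation of a $[0,1]$-valued function of $\tilde S_I$.

Let $\Lambda=\{(1+1/n)^j:0\le j\le nB\}$.

**Lemma 5.** If $F(I)>0$, there is $\lambda\in\Lambda$ such that $H(I)\ge 1/(20\sqrt W)$ for every $W\ge\max(1,A(I))$.

*Proof.* We first find $\lambda$ with
$$H(I)\ge e^{-1}\max_s\Pr[\tilde S_I=s].\tag{2}$$
The sequence $b_s=\Pr[S_I=s]$ is log-concave without internal zeros, because it is a convolution of Bernoulli laws. If it has a mode that is at least $k$, then $\lambda=1$ gives (2).

Otherwise $b_{k-1}\ge b_k>0$. The product of the denominators of the $p_i$ is at most $2^B$, so $\lambda_0=b_{k-1}/b_k$ lies in $[1,2^B]$. The log-concave sequence $b_s\lambda_0^s$ has equal values at $k-1$ and $k$, so it is maximal at $k$.

Choose $\lambda\in\Lambda$ with $\lambda_0\le\lambda\le(1+1/n)\lambda_0$. Then $b_s\lambda^s\le e\,b_k\lambda^k$ for all $s$. Since $H(I)\ge\Pr[\tilde S_I=k]$, this gives (2).

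By Chebyshev's inequality, $\tilde S_I$ is within $2\sqrt W$ of its mean with probability at least $3/4$. That interval contains at most $5\sqrt W$ integers. Hence $H(I)\ge3/(20e\sqrt W)\ge1/(20\sqrt W)$. ∎

### 2.2 Signatures

Fix $\lambda\in\Lambda$ and a power of two $W$ with $1\le W\le n$. Say that $I$ *fits* $W$ if $W$ is the least power of two that is at least $\max(1,A(I))$. Since $A(I)\le n/2$, every set fits some such $W$. Put
$$
K=2^{10}W/\varepsilon=2^\ell,\qquad \rho=\min\{1,\sqrt{64\ell/W}\},\qquad \delta=K^{-1002},\qquad\gamma=\frac{\delta}{2W}.
$$
Let $d$ be the least integer with $(\rho/2)^d\le K^{-1001}$. Then $d\le1001\ell$.

Call item $i$ *high* if $\tilde p_i>1/2$, and *low* otherwise. Its *signature* is a nonnegative integer vector with three parts:

* **(a)** the indicator that $p_i>0$, and the indicator that $i$ is high;
* **(b)** the number $\lfloor\ln z_i/\ln(1+\varepsilon/(4n))\rfloor$;
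* **(c)** a low block and a high block, each with $d$ coordinates. The block for the class of $i$ is
$$\big(\lfloor na_i/\delta\rfloor,\ \lfloor a_i^2/\gamma^2\rfloor,\ \dots,\ \lfloor a_i^d/\gamma^2\rfloor\big),$$
and the other block is zero.

The signature of a set is the sum of the signatures of its items.

**Lemma 6.** If $I$ fits $W$ and $J$ has the same signature as $I$, then
$$|\ln Z(J)-\ln Z(I)|\le\varepsilon/4\qquad\text{and}\qquad|H(J)-H(I)|\le1/K.$$

*Proof.* In part (b), the total rounding error in $\ln Z$ lies in $[0,\varepsilon/4]$ for each set. This proves the first claim.

*Power sums.* Write $I^0,I^1$ for the low and high items of $I$, and similarly for $J$. We claim that
$$
\Big|\sum_{i\in I^c}a_i^j-\sum_{i\in J^c}a_i^j\Big|\le\delta\qquad(c\in\{0,1\},\ 1\le j\le d).\tag{3}
$$
For $j=1$, each item's rounding error lies in $[0,\delta/n]$, which gives (3). It follows that $|A(J)-A(I)|\le2\delta\le1$, so $A(J)\le2W$. The sets have equally many high items, so the means of $\tilde S_I$ and $\tilde S_J$ also differ by at most $1$.

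For $j\ge2$, the rounding error of item $i$ is nonnegative and at most $\min(\gamma^2,a_i^2)\le\gamma a_i$. The total for either set is at most $2W\gamma=\delta$. This proves (3).

*Generating functions.* Let $G_I^c(w)=\prod_{i\in I^c}(1+a_iw)$. For complex $w$ with $|w|\le\rho$, expand each $\log(1+a_iw)$ as a power series. Since $a_i\le1/2$, its terms of degree above $d$ have total modulus at most $2a_i(\rho/2)^d$. By (3), the resulting logarithms of $G_I^c(w)$ and $G_J^c(w)$ differ by at most
$$d\delta+6W(\rho/2)^d\le K^{-1000}.$$
The inequality $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ now gives
$$
|G_I^c(w)-G_J^c(w)|\le K^{-1000}\max\big(|G_I^c(w)|,|G_J^c(w)|\big)\qquad(|w|\le\rho).\tag{4}
$$

*Characteristic functions.* With $w=e^{\mathrm it}-1$, the characteristic function of $\tilde S_I$ is
$$\phi_I(t)=e^{\mathrm it|I^1|}\,G_I^0(w)\,G_I^1(\bar w).$$
For such $w$ we have $|1+aw|^2=1-a(1-a)|w|^2$. Thus every factor has modulus at most $1$, and
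$$|\phi_I(t)|\le\exp(-A(I)|w|^2/4).$$
The same statements hold for $J$. We show that
$$|\phi_I(t)-\phi_J(t)|\le K^{-3}\qquad\text{for all real }t.\tag{5}$$

Suppose first that $W>64\ell$. If $|w|\le\rho$, then (5) follows from (4). If $|w|>\rho$, use $A(I),A(J)\ge W/2-1\ge W/4$. Both characteristic functions then have modulus at most $e^{-W\rho^2/16}=e^{-4\ell}\le K^{-4}$, which gives (5).

Suppose instead that $W\le64\ell$, so $\rho=1$. For all complex $w$, both $|G_I^c(w)|$ and $|G_J^c(w)|$ are at most $e^{2W|w|}$. Hence $|G_I^c-G_J^c|$ is at most $K^{-1000}e^{2W}$ on $|w|=1$ by (4), and at most $2e^{8W}$ on $|w|=4$.

By Hadamard's three-circles theorem, its maximum on $|w|\le2$ is at most the geometric mean of these two bounds:
$$\sqrt2\,K^{-500}e^{5W}\le\sqrt2\,K^{-500}e^{320\ell}\le\sqrt2\,K^{-38}.$$
Since $|e^{\mathrm it}-1|\le2$, this again gives (5).

*Inversion.* By (5) and Fourier inversion, corresponding point probabilities of $\tilde S_I$ and $\tilde S_J$ differ by at most $K^{-3}$. At most $2K+1$ integers lie within $K$ of $\mathbb E\tilde S_I$. Outside this window, each variable has mass at most $2W/(K-1)^2$ by Chebyshev's inequality. Therefore
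$$|H(I)-H(J)|\le\frac{2K+1}{K^3}+\frac{2W}{(K-1)^2}\le\frac1K.\qquad∎$$

### 2.3 Proof of Proposition 4

**Algorithm.** Run the following dynamic program for every pair $(\lambda,W)$.

The signature of any subset of a set that fits $W$ lies in a box with these coordinate bounds:

* $n$ in part (a);
* $8n^2B/\varepsilon$ in part (b);
* $nW/\delta$ in the first coordinate of each block of part (c);
* $W/\gamma^2$ in all remaining coordinates.

Process the items one group after another, either including or excluding each item. A state consists of the number of items processed, the number chosen in the current group, and a signature in the box. For each reachable state, keep one cheapest set.

At the end of a group, discard the states that miss its quota. Then reset the counter, again keeping one cheapest set per state. After the last group, add all surviving sets to the list.

**Correctness.** All listed sets are admissible. Suppose $I$ is admissible and fits $W$. By induction on the processed items, the state of each prefix of $I$ holds a set that costs no more than that prefix. So this run lists a set $J$ with the signature of $I$ and with $q(J)\le q(I)$.

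If $F(I)=0$, take $\lambda=1$ and the $W$ that $I$ fits. The set $I$ has fewer than $k$ items with $p_i>0$. By part (a), so does $J$, and hence $F(J)=0$.

If $F(I)>0$, take $\lambda$ from Lemma 5 and the $W$ that $I$ fits. Lemmas 5 and 6 give
$$|H(J)/H(I)-1|\le20\sqrt W/K\le\varepsilon/50.$$
By (1),
$$
1-\varepsilon\le e^{-\varepsilon/4}(1-\varepsilon/50)\le\frac{F(J)}{F(I)}\le e^{\varepsilon/4}(1+\varepsilon/50)\le1+\varepsilon.
$$

**Running time.** There are $B^{O(1)}$ runs. All signatures can be computed by exact rational arithmetic in time $(B/\varepsilon)^{O(1)}$, using repeated multiplication for part (b). The box has $(B/\varepsilon)^{O(1)}K^{O(d)}$ points. There are two cases.

* If $W\le2^{10}/\varepsilon$, then $\ell=O(L)$ and $d=O(L)$. So $K^{O(d)}=2^{O(L^2)}$.
* If $W>2^{10}/\varepsilon$, then $K<W^2\le n^2$ and $\rho^2\le\min(1,64\ell\,2^{-\ell/2})$. Hence $\log_2(2/\rho)=\Omega(\ell)$, so $d=O(1)$ and $K^{O(d)}=n^{O(1)}$.

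The total time is $B^{O(1)}2^{O(L^2)}$. ∎

## 3. The lower bound

By the sparsification lemma [8], ETH implies that 3-SAT with $N$ clauses cannot be decided in time $2^{o(N)}$. This remains true if clauses have at most three literals and each variable occurs at most three times. To see this, replace the occurrences of each variable by copies linked in a cycle of implications [9].

Fix such a formula $\Phi$. Let $b$ be the least positive integer with $b\,64^b\ge N$, and put $d=8^b$. Then
$$N\le bd^2\qquad\text{and}\qquad N=\Theta(d^2\log d).$$
We assume throughout that $d$ exceeds a sufficiently large absolute constant. In this section, $n$ denotes the number of sign variables.

### 3.1 From satisfiability to moments

**Lemma 7.** In polynomial time one can construct:

* an even integer $n\in[d^2,d^4]$;
* integer *positions* $1\le c_i\le d^6$ and *weights* $0\le y_i\le d^{32d}$, for $1\le i\le n$;
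* a set of *frozen* indices.

They have the following properties. Call $x\in\{\pm1\}^n$ *allowed* if $x_i=1$ at every frozen index, and put
$$\alpha_j(x)=\sum_ix_ic_i^j,\qquad\beta_j(x)=\sum_ix_iy_ic_i^j.$$

1. If $\Phi$ is satisfiable, some allowed $x^*$ has $\alpha_j(x^*)=0$ for all $j\ge0$, and $\beta_j(x^*)=0$ for $0\le j\le4d$.
2. If $x$ is allowed and $\beta_0(x)=\beta_2(x)=\dots=\beta_{2d-2}(x)=0$, then $\Phi$ is satisfiable.

*Proof.* **Linear equations.** Represent truth values by signs. For each clause, let $t$ be its number of true literals. Introduce two new signs $z,z'$, and consider the expression
$$2t-4-z-z'.$$
It is affine in the signs, has integer coefficients, and has absolute value at most $6$. Some choice of $z,z'$ makes it zero exactly when the clause is satisfied.

Split the clauses into at most $d^2$ blocks of at most $b$ clauses. In each block, add the expressions with multipliers $1,8,\dots,8^{b-1}$. The sum has absolute value below $d$, and it vanishes exactly when all its expressions vanish. Multiply the constant term of each sum by a new frozen sign.

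We obtain at most $d^2$ integer linear forms $E_e(x)=\sum_vA_{ev}x_v$, in at most $(5b+1)d^2\le d^3$ variables. Call these the *main* variables. The forms have an allowed common zero exactly when $\Phi$ is satisfiable, and $|E_e(x)|<d$ for every allowed $x$. Each variable occurs in at most three forms. Each form shares variables with at most $6b\le d$ others.

**Positions and weights.** Choose $2d$ primes in $(4d,d^2]$, which exist by the prime number theorem. Their product $M$ is odd and at most $d^{4d}$.

Give each form $e$ one of these primes, $\mu(e)$, and a residue $\sigma(e)\in\{1,\dots,d\}$. We require that the pairs $(\mu(e),\sigma(e))$ are distinct, and that forms sharing a variable get different primes. A greedy assignment works: at each step, fewer than $d$ primes have used all their residues, and at most $d$ primes are forbidden by shared variables.

For each main variable $v$, use the Chinese remainder theorem to choose $c_v\in[1,d^6]$ and an even $y_v\in[0,2M)$ as follows. For every form $e$ containing $v$, require
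$$c_v\equiv\sigma(e),\qquad y_v\equiv A_{ev}\pmod{\mu(e)}.$$
Modulo every other chosen prime, require $y_v\equiv0$. Then for every chosen prime $\mu$ and every $f\in\mathbb Z[X]$,
$$
\sum_{v\text{ main}}x_vy_vf(c_v)\equiv\sum_{e:\,\mu(e)=\mu}E_e(x)f(\sigma(e))\pmod\mu.\tag{6}
$$

**Correctors and twins.** For each $h\in\{1,\dots,4d+1\}$, add unfrozen *corrector* indices at position $h$, with weights
$$M,\ M,\ 2M,\ 4M,\ \dots,\ \tfrac12d^{28d}M.$$
Here we use that $d$ is a power of two. The signed sums of these weights are exactly the multiples of $2M$ of absolute value at most $d^{28d}M$. The total number of correctors is $(4d+1)(84bd+1)$, which lies in $[d^2,d^3]$.

Finally, give every main or corrector index an unfrozen *twin* with the same position and weight $0$. The total number $n$ of indices is even and lies in $[d^2,d^4]$.

**Property 1.** Choose the main signs so that all $E_e$ vanish. The Lagrange basis polynomials for the nodes $1,\dots,4d+1$ are
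$$\ell_h(X)=(-1)^{4d+1-h}\binom{X-1}{h-1}\binom{X-h-1}{4d+1-h}.$$
They take integer values at integers, and $(4d)!\,\ell_h\in\mathbb Z[X]$. Put
$$Y_h=\sum_{v\text{ main}}x_vy_v\ell_h(c_v).$$
This is an even integer. By (6), every chosen prime divides $(4d)!\,Y_h$. The primes exceed $4d$, so $2M$ divides $Y_h$. Also,
$$|Y_h|\le d^3\cdot2M\cdot d^{24d}\le d^{28d}M.$$

We can therefore choose the corrector signs at position $h$ so that their signed weights sum to $-Y_h$. Every polynomial $f$ of degree at most $4d$ equals $\sum_hf(h)\ell_h$. It follows that $\beta_j=0$ for $j\le4d$.

Give each twin the sign opposite to its partner. This makes every $\alpha_j$ zero and changes no $\beta_j$.

**Property 2.** Fix a chosen prime $\mu$. Correctors and twins have weights divisible by $\mu$. So (6) gives
$$\sum_{e:\,\mu(e)=\mu}E_e(x)\,\sigma(e)^{2j}\equiv0\pmod\mu\qquad(0\le j<d).$$
There are at most $d$ terms, and the values $\sigma(e)^2$ are distinct modulo $\mu$ because $\mu>2d$. By the Vandermonde determinant, $\mu$ divides each $E_e(x)$ in the sum. Since $|E_e(x)|<d<\mu$, all forms vanish. Hence $\Phi$ is satisfiable. ∎

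### 3.2 From moments to a tail probability

Put
$$\tau=d^{-50},\qquad\delta=d^{-200d},\qquad u_i=\tau(c_i+\delta y_i).$$
Then $0<u_i\le d^{-43}$ and $U:=\sum_iu_i\le d^{-39}$.

For $x\in\{\pm1\}^n$, toss $n$ independent coins with success probabilities $(1+x_iu_i)/2$. Let $P(x)$ be the probability of at least $n/2$ successes. For $s\ge0$, define
$$
\theta_x(s)=\sum_ix_i\arctan(u_is),\qquad
\omega(s)=\frac1{\pi(1+s^2)}\prod_{i=1}^n\sqrt{\frac{1+u_i^2s^2}{1+s^2}}.
$$
The weight $\omega$ does not depend on $x$, and $\int_0^\infty\omega\le1/2$.

**Lemma 8.** We have
$$P(x)=P_0+\sum_iw_ix_i-\mathrm{loss}(x),$$
where $P_0$ does not depend on $x$,
$$w_i=\int_0^\infty\omega(s)\frac{\arctan(u_is)}s\,ds\in[0,u_i],$$
and
$$
\frac14\int_0^1\omega\,\theta_x^2\,ds-d^{-700d}\ \le\ \mathrm{loss}(x)\ \le\ \int_0^1\omega\,\theta_x^2\,ds+d^{-700d}.
$$

*Proof.* Let $T$ be the number of successes minus the number of failures. It is even, so
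$$P(x)=\tfrac12+\tfrac12\,\mathbb E\,\mathrm{sign}(T+1).$$
For odd integers $a$, the Dirichlet kernel identity gives
$$\mathrm{sign}(a)=\frac2\pi\int_0^{\pi/2}\frac{\sin at}{\sin t}\,dt.$$
With $s=\tan t$,
$$
\mathbb Ee^{\mathrm itT}=\prod_i(\cos t+\mathrm i\,x_iu_i\sin t)=e^{\mathrm i\theta_x(s)}\prod_i\sqrt{\frac{1+u_i^2s^2}{1+s^2}}.
$$
Since $\sin(t+\theta)/\sin t=\cos\theta+(\sin\theta)/s$, it follows that
$$P(x)=\frac12+\int_0^\infty\omega(s)\Big(\cos\theta_x(s)+\frac{\sin\theta_x(s)}s\Big)ds.$$
This is the claimed decomposition, with $P_0=\frac12+\int_0^\infty\omega$ and
$$\mathrm{loss}(x)=\int_0^\infty\omega\,\Big[1-\cos\theta_x+\frac{\theta_x-\sin\theta_x}s\Big]ds.$$

We always have $|\theta_x(s)|\le Us$. For $s\le1$, the term $1-\cos\theta_x$ lies in $[\theta_x^2/3,\theta_x^2/2]$. The other term in the bracket has absolute value at most $|\theta_x|^3/(6s)\le U\theta_x^2/6$. So the bracket lies in $[\theta_x^2/4,\theta_x^2]$.

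For $s\ge1$, the bracket has absolute value at most $3$, and $(1+u_i^2s^2)/(1+s^2)\le3/4$. Since $n\ge d^2$, this range contributes at most $(3/4)^{n/2}\le d^{-700d}$ in absolute value. ∎

**Lemma 9.**

1. The vector $x^*$ of Lemma 7(1) has $\mathrm{loss}(x^*)\le d^{-660d}$.
2. If one of $\beta_0(x),\beta_2(x),\dots,\beta_{2d-2}(x)$ is nonzero, then $\mathrm{loss}(x)\ge d^{-620d}$.

*Proof.* For $0\le s\le1$,
$$\theta_x(s)=\sum_{j\text{ odd}}(-1)^{(j-1)/2}\,T_js^j,\qquad T_j=\frac1j\sum_ix_iu_i^j.$$
Expand $(c_i+\delta y_i)^j$ by the binomial theorem. Using $\delta y_i\le d^{-168d}$, $c_i+1\le d^7$ and $n\le d^4$, we get
$$T_j=\tau^j\Big(\frac{\alpha_j}j+\delta\beta_{j-1}+R_j\Big),\tag{7}$$
where
$$|R_j|\le d^{4-336d+7j},\qquad|\delta\beta_{j-1}|\le d^{4-168d+6j}.\tag{8}$$

*Part 1.* For $x^*$, all $\alpha_j$ vanish, and $\beta_{j-1}=0$ for $j\le4d$. So on $[0,1]$,
$$|\theta_{x^*}(s)|\le\sum_{j\ge1}d^{4-336d-43j}+\sum_{j>4d}d^{4-168d-44j}\le d^{-330d}.$$
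Lemma 8 gives $\mathrm{loss}(x^*)\le\frac12d^{-660d}+d^{-700d}\le d^{-660d}$.

*Part 2.* Choose an odd $j\le2d-1$ with $\beta_{j-1}\ne0$. By (8), $|R_j|\le\delta/2$ and $|\delta\beta_{j-1}|\le d^{4-156d}$. Both $\alpha_j$ and $\beta_{j-1}$ are integers.

If $\alpha_j=0$, the bracket in (7) has absolute value at least $\delta/2$. If $\alpha_j\ne0$, its absolute value is at least $1/(2d)-d^{4-156d}-\delta/2\ge\delta/2$. In both cases,
$$|T_j|\ge\tau^{2d-1}\delta/2\ge d^{-300d}.$$

Let $f(v)=\theta_x(v/d^2)$ for $v\in[0,1]$, and let $f_0$ be its Taylor polynomial of degree $8d$. The coefficient of $v^j$ in $f_0$ has absolute value at least $d^{-304d}$. Moreover,
$$|f-f_0|\le\sum_{h>8d}d^{4-45h}\le d^{-360d}.$$

The orthonormal Legendre polynomial of degree $h$ on $[0,1]$ is
$$\sqrt{2h+1}\,\sum_{a=0}^h(-1)^{h+a}\binom ha\binom{h+a}a v^a.$$
Its coefficients have absolute value at most $16^h$. Expanding $f_0$ in this basis shows that every coefficient of $f_0$ has absolute value at most $16^{8d+1}\|f_0\|_{L^2[0,1]}$. Hence
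$$\|f\|_{L^2[0,1]}\ge16^{-8d-1}d^{-304d}-d^{-360d}\ge d^{-305d}.$$

On $[0,d^{-2}]$ we have $\omega\ge\pi^{-1}(1+d^{-4})^{-1-n/2}\ge1/(\pi e)>1/9$. Lemma 8 now gives
$$\mathrm{loss}(x)\ge\tfrac1{36}\,d^{-2-610d}-d^{-700d}\ge d^{-620d}.\qquad∎$$

### 3.3 Proof of Theorem 2

Put $G=d^{700d}$ and $\varepsilon=d^{-701d}$.

**Prices.** Compute integers $\hat w_i$ with $|\hat w_i-Gw_i|\le1$. This takes time $G^{O(1)}$. Indeed, the integrand defining $w_i$ is nonincreasing and lies between $0$ and $\min(1,s^{-2})$. So it suffices to take a Riemann sum on $[0,10G]$ with mesh $1/(10G)$, evaluating each term to $O(\log G)$ bits. Note that
$$\sum_i|\hat w_i|\le GU+n\le G/4.$$

**The election.** There are $n$ rivals and a designated candidate. The designated candidate has no supporters. Rival $i$ has $n/2$ supporters:

* a voter $(i,+)$ with probability $(1+u_i)/2$ and price $G+\hat w_i$;
* if $i$ is not frozen, a voter $(i,-)$ with probability $(1-u_i)/2$ and price $G-\hat w_i$;
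* the remaining supporters, each with probability $0$ and price $(n+1)G$.

Call the voters $(i,\pm)$ *signed*. To make rival $1$ the unique initial winner, give it one extra supporter with price $0$ and probability $0$. Bribing this voter is free and never hurts, so we add it to every solution.

For an allowed $x$, let $I_x$ be the solution that bribes the signed voters $(i,x_i)$. Every rival then keeps $n/2-1$ votes. Therefore
$$\mathrm{win}(I_x)=P(x),\qquad q(I_x)=nG+\sum_i\hat w_ix_i.$$

**The decision procedure.** Suppose the algorithm excluded by Theorem 2 exists. Run it with accuracy $\varepsilon$ for every integer budget $Q$ with $|Q-nG|\le G/4$. Accept if some output is a set $I_x$ with
$$\beta_0(x)=\beta_2(x)=\dots=\beta_{2d-2}(x)=0.$$
By Lemma 7(2), we accept only satisfiable formulas.

Conversely, suppose $\Phi$ is satisfiable. Take $x^*$ from Lemma 7(1), and let $J$ be the output for $Q=q(I_{x^*})$. Prices are integers and $\varepsilon Q<1$, so $q(J)\le Q$. Thus $J$ contains no voter of price $(n+1)G$. It also contains at most $n$ signed voters, because any $n+1$ of them cost at least $(n+1)G-G/4>Q$.

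We claim that $J$ contains a signed voter of every rival. Otherwise some rival keeps $n/2$ votes, and winning needs $n/2+1$ successes from at most $n$ coins. Let $\kappa=2^{-n}\binom n{n/2}\ge1/(n+1)$. Coupling with $n$ fair coins gives
$$\mathrm{win}(J)\le\frac{1-\kappa}2+d^{-39},\qquad P(x^*)\ge\frac{1+\kappa}2-d^{-39}.$$
These bounds differ by more than $\varepsilon$, contradicting the algorithm's guarantee.

Hence $J=I_x$ for some allowed $x$. The inequality $q(I_x)\le q(I_{x^*})$ gives
$$\sum_iw_ix_i\le\sum_iw_ix_i^*+2n/G.$$
We also have $P(x)\ge P(x^*)-\varepsilon$. By Lemmas 8 and 9(1),
$$\mathrm{loss}(x)\le\mathrm{loss}(x^*)+2n/G+\varepsilon<d^{-620d}.$$
By Lemma 9(2), all of $\beta_0(x),\beta_2(x),\dots,\beta_{2d-2}(x)$ vanish, and we accept.

**Running time.** All numerators and denominators in the election are at most $d^{O(d)}$. The construction time, the number of calls, and even the unary length of each instance are therefore $2^{O(d\log d)}=2^{o(N)}$.

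Let $L=\log_2(1/\varepsilon)=\Theta(d\log d)$. Then
$$L^2/\log L=\Theta(d^2\log d)=\Theta(N).$$
Each call takes time $2^{o(N)}\cdot2^{o(L^2/\log L)}=2^{o(N)}$. We have decided $\Phi$ in time $2^{o(N)}$, contradicting ETH. ∎

## 4. What remains open

A factor $\log\log(1/\varepsilon)$ separates the exponents in Theorems 1 and 2. Also, the hard instances use $\mathrm{polylog}(1/\varepsilon)$ candidates. Theorem 2 therefore does not exclude an FPTAS for a fixed number of candidates, or for Bernoulli knapsack without quotas.
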